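\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\polylog}{polylog}

\title{The Average-Case Complexity of Approximating Clique Counts\\ in Erd\H{o}s-R\'enyi Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of $k$-cliques in an Erd\H{o}s-R\'enyi hypergraph $G(n,c,s)$ is concentrated, so a rough estimate of it costs nothing. Boix-Adser\`a, Brennan and Bresler showed that its exact value is as hard to compute as in the worst case, and asked whether approximation is also hard. We answer this question with a worst-case to average-case reduction that tolerates polynomially large additive error and needs only an arbitrarily small constant success probability. An extrapolation algorithm matches the reduction up to a constant factor in the exponent. If worst-case $j$-clique needs time $n^{\Omega(j)}$, we obtain the following.
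\begin{itemize}
\item \textit{Dense graphs and hypergraphs}: Relative error $n^{-\beta}$ takes time $n^{\Theta(\beta)}$ for large constant $\beta$. In $G(n,1/2)$ this holds for every clique size $\beta<k\le(2-\Omega(1))\log_2 n$.
\item \textit{Sparse graphs and hypergraphs}: The same law holds for constant $k$ on both sides of the clique percolation threshold, down to relative error about the inverse square root of the expected count.
\item \textit{Planted clique}: Coming within $n^{-\beta}$ of the Bayes error for detecting a planted clique of size $(2-\Omega(1))\log_2 n$, given the prior, takes time $n^{\Theta(\beta)}$. This is a small separation between efficient and optimal tests, and it rests on a worst-case assumption alone.
\end{itemize}
The reduction also shows that exact counting is hard in inhomogeneous Erd\H{o}s-R\'enyi hypergraphs, which answers a second question of the same authors.
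\end{abstract}

\section{Introduction}

Let $G(n,c,s)$ be the random $s$-uniform hypergraph in which each hyperedge appears independently with probability $c$, and let $X_k$ be its number of $k$-cliques. Boix-Adser\`a, Brennan and Bresler \cite{BBB}, building on Goldreich and Rothblum \cite{GR}, reduced worst-case clique counting to computing $X_k$ on most inputs from $G(n,c,s)$. This gave a lower bound against general algorithms for a clique problem on the natural random model.

Their reduction works modulo small primes, so it draws its hardness from the last digits of $X_k$. An answer that is off by one is of no use to it. Statistical questions, however, depend on the leading digits. For example, $X_k/\E X_k$ is the likelihood ratio of the planted clique problem, and a test does not need its exact value. The last section of \cite{BBB} asks whether $X_k$ is hard to approximate, and notes that the error would have to be well below the standard deviation.

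We show that worst-case hardness reaches the leading digits, and we measure how quickly it sets in. Writing $X_k$ in base $n$, each further digit multiplies the running time by $n^{\Theta(1)}$, until the digits run out.

\subsection{Overview of Main Results}

The following is a special case of Theorems \ref{thm:red} and \ref{thm:alg}.

\begin{theorem}[Simplified Main Result]
Fix $j\ge3$ and $\epsilon,\zeta>0$, and let $j\le k\le(2-\zeta)\log_2n$.
\begin{enumerate}
\item Suppose that an algorithm running in time $T$ approximates $X_k$ to relative error $o(n^{-j})$ with probability at least $\epsilon$ on $G(N,1/2,2)$, for all $N\in[n,2jn]$. Then a $j$-clique in a worst-case graph on $\Theta(n)$ vertices can be found in time $(T+n^2)\polylog n$.
\item On $G(n,1/2,2)$, a linear combination of $X_0,\dots,X_j$ approximates $X_k$ to relative error $\tilde O(n^{-(j+1)/2})$ with high probability.
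\end{enumerate}
\end{theorem}

\paragraph{Comparing the upper and lower bounds} Relative error $n^{-\beta}$ is at least as hard as finding cliques of size about $\beta$, and at most as hard as counting cliques of size $2\beta$. Neither bound depends on $k$. The relative standard deviation of $X_k$ in $G(n,1/2,2)$ is $\tilde\Theta(1/n)$, and nothing special happens there. For $k=\Theta(\log n)$, every fixed inverse polynomial accuracy is achievable in polynomial time. Accuracy $n^{-\omega(1)}$ is not, unless all fixed clique sizes can be detected in the worst case with one common polynomial exponent.

\paragraph{What is not proved} The factor of two between $\beta$ and $2\beta$ remains. The separation for planted clique is polynomially small and lies in the regime where reliable detection is impossible. We do not base the planted clique conjecture, or clique detection at its threshold, on a worst-case assumption.

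\subsection{Overview of Reduction Techniques}

Consider graphs, and let $F$ be a worst-case $j$-partite graph with exactly one $j$-clique.

\paragraph{Differences in the edges} Lay $F$ over the random graph. For a pair of parts, resample only those random edges that lie under edges of $F$. The resampled graph is again exactly Erd\H{o}s-R\'enyi, whatever $F$ is. Doing this for several pairs of parts and taking an alternating sum cancels every term that misses one of these pairs. All coefficients are $\pm1$, so approximation errors grow only by a constant factor. The clique of $F$ is counted once for each of its extensions to a $k$-clique. Its contribution is therefore of relative order at least $n^{-j}$, which can be far larger than one clique.

\paragraph{Differences in the number of vertices} When $k>j$, other terms also survive. A $k$-clique can use two vertices of one part, and so meet all the resampled pairs without containing a clique of $F$. These terms can be much larger than the signal. Inclusion-exclusion over $k$ parts would remove them, but it takes $2^k$ queries. We instead truncate an orthogonal expansion of $X_k/\E X_k$ and multiply it by a falling factorial of the number of vertices $N$. Each term becomes a polynomial in $N$, and the unwanted terms have lower degree than the wanted ones. At most $j$ further differences, taken in $N$, remove them exactly. The number of queries in the alternating sum is then independent of $k$.

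\paragraph{Decoding} Each difference is between two conditionally independent samples. By Cauchy-Schwarz, all queries succeed together with constant probability, even if each succeeds only with probability $\epsilon$. We leave the edges between one pair of parts free. The alternating sum is an affine function of these edges, and depends only on those lying under the clique of $F$. A Fourier search finds one of them.

\subsection{Related Work on Worst-Case to Average-Case Reductions}

The closest works are \cite{BBB,GR} and Goldreich's reduction for the parity of the clique count \cite{Gol}. The last of these makes one query for each subset of the pairs of parts, as our edge differences do. Other patterns are treated in \cite{DLV,HS21}. Hirahara and Shimizu \cite{HS23} and Couteau, Melissaris and Sajith \cite{CMS} tolerate large error probability for the parity of triangles, and Nareddy and Mishra \cite{NM} study error tolerance for larger cliques. These works concern exact or modular counts. Rasmussen \cite{Ras} gave a randomized approximation scheme for the number of cliques in a random graph. Nagda and Raghavendra \cite{NR} study the best advantage of efficient tests for planted clique under an average-case assumption.

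The lower bounds in \cite{BBB} were instantiated with the Exponential Time Hypothesis and with the optimality of exhaustive search for hypercliques. Preprints from late 2026 refute both; see \cite{Gas} and \cite{Fis,ALPPW}. We use only the hypothesis that $j$-clique has no $n^{o(j)}$ time algorithm, which remains open \cite{Note}.

Several of our tools are standard. The orthogonal expansion is the one used for random graph statistics by Janson \cite{Jan}. The repeated use of Cauchy-Schwarz follows Babai, Nisan and Szegedy \cite{BNS}. The isolation step is in the style of Valiant and Vazirani \cite{VV}, and the Fourier search adapts \cite{GL,KM}.

\subsection{Notation and Preliminaries}

A clique is a vertex set all of whose $s$-subsets are hyperedges, so every set of size less than $s$ is a clique. We write $G_e\in\{0,1\}$ for the indicator of the hyperedge $e$, and $(a)_v=a(a-1)\cdots(a-v+1)$. Put
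\[
Y_k=\frac{X_k}{\E X_k},\qquad \mu_v=n^vc^{\binom vs}.
\]
For constant $v$ and $N=\Theta(n)$ vertices, $\E X_v=\Theta(\mu_v)$. The sequence $\log\mu_v$ is concave in $v$. Algorithms are randomized and receive $k$ and $c$ as part of the input. We write $\tilde O$ to hide factors of $\polylog n$.

\section{Problem Formulations and Average-Case Lower Bounds}

\subsection{Clique Problems and Worst-Case Conjectures}

\begin{definition}
An algorithm $A$ has \emph{relative error $\delta$ with probability $\epsilon$} on $G(N,c,s)$ if $|A(G)-X_k(G)|\le\delta\,\E X_k$ with probability at least $\epsilon$, over $G\sim G(N,c,s)$ and the coins of $A$.
\end{definition}

\begin{conjecture}[Worst-case hardness of clique]\label{conj}
There are $\gamma\in(0,1]$ and $j_0$ such that, for every $j\ge j_0$, no randomized algorithm decides in time $O(m^{\gamma j})$ whether an $m$-vertex graph has a $j$-clique.
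\end{conjecture}

The conjecture transfers to $s$-uniform hypergraphs, in time $O(m^s)$, by turning each $s$-clique of a graph into a hyperedge.

Fix integers $j>s\ge2$. We treat two settings, each with a truncation level $w$.
\begin{itemize}
\item \textit{Dense.} The density $c\in(0,1)$ is constant, and $k=k(n)\ge j$ satisfies $c^{-\binom ks}\le n^{(1-\zeta)k}$ for a constant $\zeta>0$. Put $w=\min(k,2j)$.
\item \textit{Sparse.} The size $k\ge j$ is constant, $c=\Theta(n^{-\alpha})$ with $0<\alpha<1$, and $\mu_j\to\infty$. Either $j=k$ or $\mu_k/\mu_j\to\infty$. Put $w=k$.
\end{itemize}
In the dense setting $k=O(\log n)$. For $G(n,1/2,2)$, its condition says that $k\le(2-2\zeta)\log_2n+1$.

\subsection{Average-Case Lower Bounds for Approximating $X_k$}

\begin{theorem}[Worst-case to average-case reduction]\label{thm:red}
In either setting, for every $\epsilon>0$ there is $\eta>0$ such that the following holds for large $n$. Suppose that $A$ runs in time $T$ and has relative error
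\[
\delta=\eta\,k^j/\mu_j
\]
with probability $\epsilon$ on $G(N,c,s)$, for every $N\in[n,wn]$. Then there is an algorithm that runs in time $(T+n^s)\polylog n$ and, given any $s$-uniform hypergraph on $m=\Theta(\mu_j^{1/j})$ vertices that has a $j$-clique, finds one with probability at least $2/3$.
\end{theorem}

In the dense setting $m=\Theta(n)$, and $\eta$ does not depend on $k$.

\begin{corollary}[Time against accuracy]\label{cor:law}
Assume Conjecture \ref{conj}, and let $\beta$ be a constant with $\beta-1>\max(j_0,s/\gamma)$. Consider the problem of approximating $X_k$ to relative error $N^{-\beta}$ on $N$-vertex inputs.
\begin{enumerate}
\item In the dense setting with $k>\beta$, no algorithm with constant success probability runs in time $O(N^e)$ for any $e<\gamma(\beta-1)$. Time $O(N^{2\beta})$ suffices.
\item Let $k$ be constant, let $c$ range over $[N^{-\alpha},kN^{-\alpha}]$ with $0<\alpha<1$, and put $a_k=k-\alpha\binom ks$. The same lower bound holds if $\beta<a_k$. Time $O(N^{2\beta+1})$ suffices if $\beta<a_k/2$.
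\end{enumerate}
\end{corollary}

In the planted clique problem, the input is drawn from $G(N,1/2,2)$ and, with a given prior probability $\pi$, a uniformly random $k$-set is made into a clique. The \emph{excess error} of a test is its probability of error minus the least probability of error of any test.

\begin{corollary}[Near-optimal testing for planted clique]\label{cor:pc}
Fix $j\ge3$ and $\zeta>0$, and let $j\le k\le(2-\zeta)\log_2n$. Suppose that a test, given any $\pi\in[1/3,1)$, runs in time $T$ and has excess error at most $N^{-2j-1}$, for all $N\in[n,2jn]$. Then worst-case $j$-clique on $\Theta(n)$ vertices can be solved in time $(T+n^2)\polylog n$. Conversely, excess error $\tilde O(N^{-(j+1)/2})$ is achievable in time $O(N^j)$.
\end{corollary}

\paragraph{Discussion of the hypotheses} The blackbox must work for a constant-factor range of sizes $N$ with the same $k$ and $c$. The reduction of \cite{BBB} also queries several sizes. When $j=k$ we query only one size, and the theorem becomes a statement about exact counting. The hidden constants grow quickly with $j$, so the theorem is meant for constant $j$, although $k$ may grow.

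\section{Worst-Case to Average-Case Reduction for $G(n,c,s)$}\label{sec:red}

The reduction has five steps.
\begin{enumerate}
\item Reduce to $j$-partite hypergraphs with a unique clique.
\item Replace $X_k$ by a statistic $P$ whose terms are polynomials in the number of vertices.
\item Build a constant number of correlated Erd\H{o}s-R\'enyi hypergraphs on which $A$ often succeeds simultaneously.
\item Show that the alternating sum of $P$ over these hypergraphs is an affine function whose variables point to the clique.
\item Find one of these variables, using Section \ref{sec:decode}.
\end{enumerate}
Throughout, we put
\[
D=\binom js,\qquad r=w-j,\qquad t=D-1+r,\qquad \epsilon_1=(\epsilon/2)^{2^t}.
\]

\subsection{Worst-Case Reduction to a Unique Clique}

In a $j$-partite hypergraph, every hyperedge meets $s$ distinct parts.

\begin{lemma}\label{lem:iso}
Given a hypergraph on $m$ vertices, one can construct $O(\log^jm)$ $j$-partite hypergraphs with at most $m$ vertices per part, each in time $O(m^s)$, with the following properties. Each of their $j$-cliques yields a $j$-clique of the input. If the input has a $j$-clique, then with probability at least $(2e)^{-j}$ one of them has exactly one $j$-clique.
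\end{lemma}

\begin{proof}
Take $j$ copies of the vertex set. Join $s$ vertices from distinct copies if their originals are distinct and form a hyperedge. Give every new vertex an independent uniform label in $[0,1]$. For each $(a_1,\dots,a_j)\in\{0,\dots,\lceil\log_2m\rceil\}^j$, keep the vertices of part $i$ whose labels are at most $2^{-a_i}$.

Reveal the labels one part at a time. Suppose that $u\ge1$ vertices of part $i$ lie in a clique that has survived so far. Choose $a_i$ with $u\le2^{a_i}<2u$. Exactly one of these vertices is kept with probability at least $\frac12(1-1/u)^{u-1}\ge1/(2e)$. If this happens in all $j$ parts, exactly one clique remains.
\end{proof}

From now on, $F$ is a $j$-partite hypergraph with a unique $j$-clique.

\subsection{The Clique Count as a Polynomial in the Number of Vertices}

For a vertex set $S$, define
\[
z(S)=\sum_{H}\ \prod_{e\in H}\Big(\frac{G_e}{c}-1\Big),
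\]
where $H$ ranges over the families of $s$-subsets of $S$ whose union is $S$. In particular $z(\emptyset)=1$.

\begin{lemma}\label{lem:exp}
On $G(N,c,s)$,
\begin{equation}\label{eq:exp}
Y_k=\sum_{v=0}^k\frac{(k)_v}{(N)_v}\sum_{|S|=v}z(S).
\end{equation}
Let $Y_k^{\le u}$ be the sum of the terms with $v\le u$. Then
\begin{equation}\label{eq:tail}
\E\big(Y_k-Y_k^{\le u}\big)^2\le\sum_{v=u+1}^k\frac{\binom kv^2}{\E X_v}.
\end{equation}
In the dense setting, for constant $u$ and $N=\Theta(n)$, the right side is $\tilde O(n^{-u-1})$.
\end{lemma}

\begin{proof}
For a $k$-set $K$, expand $\prod_{e\subseteq K}(1+(G_e/c-1))$ and group the terms by the union of their hyperedges. This gives $c^{-\binom ks}\mathbf 1[K\text{ is a clique}]=\sum_{S\subseteq K}z(S)$. A random $k$-set contains a given $v$-set with probability $(k)_v/(N)_v$, which proves \eqref{eq:exp}.

The products belonging to distinct families $H$ are orthogonal, and each has second moment $(1/c-1)^{|H|}$. So the $z(S)$ are orthogonal and $\E z(S)^2\le c^{-\binom{|S|}s}$. This proves \eqref{eq:tail}.

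In the dense setting, the term with index $v$ is at most $(2k^2/N)^vc^{-\binom vs}$. For constant $v$ this is $\tilde O(n^{-v})$. Since $\binom vs/v$ is nondecreasing, it is also at most $n^{-\zeta v/2}$ for all $v\le k$ and large $n$. Use the first bound for $v\le2(u+2)/\zeta$ and the second for larger $v$.
\end{proof}

For a hypergraph $G$ on $N$ vertices, define
\begin{equation}\label{eq:P}
P(G)=(N)_w\,Y_k^{\le w}=\sum_{|S|\le w}(k)_{|S|}\,(N-|S|)_{w-|S|}\,z(S).
\end{equation}
The coefficient $(N-|S|)_{w-|S|}$ is a monic polynomial in $N$ of degree $w-|S|$.

Say that $A$ \emph{succeeds} on $G$ if $|A(G)/\E X_k-Y_k^{\le w}|\le2\delta$. If $w=k$, there is no truncation error. Otherwise we are in the dense setting with $w=2j$, and the truncation error has $L^2$ norm $\tilde O(n^{-j-1/2})=o(\delta)$. In both cases $A$ succeeds with probability at least $\epsilon/2$ for every $N\in[n,wn]$.

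\subsection{The Queries}

Put $q=\min(c,1-c)=\Theta(c)$ and
\[
\lambda=2^{-j(j+2)},\qquad b=\max\big\{1,\lfloor(\lambda/q^D)^{1/j}\rfloor\big\},\qquad m=\lfloor n/(Cb)\rfloor=\Theta(\mu_j^{1/j}),
\]
where the constant $C$ is chosen in Lemma \ref{lem:large}.

Let $F^*$ consist of $C$ disjoint copies of $F$, in which every vertex is replaced by $b$ clones and every hyperedge by all $b^s$ of its clones. Place the parts of $F^*$ inside disjoint sets $V_1,\dots,V_j$ of size $n$. For an $s$-subset $I\subseteq[j]$, the \emph{block} $I$ is the set of hyperedges of $F^*$ that meet the parts indexed by $I$. We call the block $\{1,\dots,s\}$ \emph{free}.

Sample the following independently.
\begin{enumerate}
\item Each hyperedge of $F^*$ is \emph{active} with probability $2q$. An active hyperedge of the free block receives one fair bit $x_f$. An active hyperedge of another block receives two fair bits, numbered $0$ and $1$.
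\item For $1\le i\le r$ and $\sigma\in\{0,1\}$, choose $n_i^\sigma$ uniformly from $[n]$ and create a set $U_i^\sigma$ of $n_i^\sigma$ new vertices.
\item Every $s$-set of vertices that is not a hyperedge of $F^*$ is present with probability $c$.
\item Choose one string of coins for $A$, to be used in all calls.
\end{enumerate}
Let $\omega$ denote all of this randomness except $x=(x_f)$.

An index $a\in\{0,1\}^t$ has one coordinate $a_I$ for each of the $D-1$ blocks that are not free, and one coordinate $a_i$ for each $i\le r$. The hypergraph $G_a(x)$ has vertex set
\[
V_1\cup\dots\cup V_j\cup U_1^{a_1}\cup\dots\cup U_r^{a_r},
\]
of size $N_a\in[n,wn]$. An active hyperedge $f$ of the free block has indicator $x_f$. An active hyperedge of another block $I$ has its bit number $a_I$ as its indicator. Inactive hyperedges of $F^*$ are present if $c>1/2$ and absent otherwise. All other hyperedges are as in item 3. Given its size, each $G_a(x)$ has exactly the law $G(N_a,c,s)$.

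\begin{lemma}\label{lem:cs}
With probability at least $\epsilon_1$ over $(\omega,x)$, the algorithm $A$ succeeds on all $2^t$ hypergraphs $G_a(x)$.
\end{lemma}

\begin{proof}
Start from the single query $a=0$, which succeeds with probability at least $\epsilon/2$. Free the coordinates of $a$ one at a time. Let $\mathcal E_\sigma$ be the event that $A$ succeeds on all queries in which the new coordinate equals $\sigma$, the earlier coordinates are arbitrary and the later ones are $0$.

If the new coordinate is a block, condition on everything except the two families of bits of that block. If it is $a_i$, condition on everything except $n_i^0$, $n_i^1$ and the hyperedges meeting $U_i^0\cup U_i^1$. No query uses both $U_i^0$ and $U_i^1$. So in either case $\mathcal E_0$ and $\mathcal E_1$ are conditionally independent and have equal conditional probabilities. By Cauchy-Schwarz, $\PP[\mathcal E_0\cap\mathcal E_1]\ge\PP[\mathcal E_0]^2$. After $t$ steps the bound is $(\epsilon/2)^{2^t}$.
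\end{proof}

\subsection{The Alternating Sum}

Define
\[
L(x)=\sum_{a\in\{0,1\}^t}(-1)^{|a|}P(G_a(x)).
\]
Call a $j$-clique $B$ of $F^*$ \emph{live} if all $D$ of its hyperedges are active and each of the $D-1$ outside the free block has two different bits.

Call $Q$ a \emph{selection} if it consists of at most one vertex from each set $U_i^0\cup U_i^1$. Put
\[
z_B(Q)=\sum_H\prod_{e\in H}\Big(\frac{G_e}{c}-1\Big),
\]
where $H$ ranges over the families of $s$-subsets of $B\cup Q$ that each meet $Q$ and together cover $Q$. Let $\operatorname{sgn}(Q)$ be $-1$ raised to the number of vertices of $Q$ in $\bigcup_iU_i^1$. Finally, put
\begin{equation}\label{eq:ext}
\Ext(B)=\sum_Q\operatorname{sgn}(Q)\,(k)_{j+|Q|}\,(r-|Q|)!\;z_B(Q)\prod_{i:\ Q\cap(U_i^0\cup U_i^1)=\emptyset}(n_i^0-n_i^1).
\end{equation}

\begin{lemma}\label{lem:affine}
For fixed $\omega$, we have $L(x)=L_0+\sum_fM_fx_f$, where $L_0$ does not depend on $x$ and
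\[
M_f=c^{-D}\sum_{B\supseteq f\text{ live}}\pm\Ext(B).
\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq:P} and fix a set $S$. Its contribution cancels unless $S$ contains a hyperedge from each block that is not free. Since $j>s$, these blocks together involve all $j$ parts. So we may assume that $S$ meets each of $V_1,\dots,V_j$.

Suppose that $S$ meets $h$ of the sets $U_i^0\cup U_i^1$. If it meets both $U_i^0$ and $U_i^1$ for some $i$, it lies in no query. Otherwise, the requirement that $S$ lie in $G_a(x)$ fixes these $h$ coordinates $a_i$. The other $r-h$ coordinates $a_i$ affect the term only through
\[
N_a=jn+\sum_in_i^{a_i}.
\]
Summing over them takes a mixed difference of order $r-h$ of a polynomial of degree $w-|S|$. The result is zero unless $w-|S|\ge r-h$, that is, unless $|S|\le j+h$. Hence $S=B\cup Q$, where $B$ has exactly one vertex in each $V_i$ and $Q$ is a selection of size $h$. The polynomial is then monic of degree $r-h$. Its mixed difference is $(r-h)!\prod(n_i^0-n_i^1)$, with the product taken over the indices that $Q$ misses.

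The set $B$ contains exactly one $s$-set for each $I$, and $z(B\cup Q)$ is affine in each of their $D$ indicators. The coefficient of the product of these indicators is $c^{-D}z_B(Q)$. The sum over the coordinates $a_I$ takes a difference in $D-1$ of the indicators. What remains is affine in the last one. It depends on $x$ only if $B$ is a live clique of $F^*$, and in that case the coefficient of $x_f$ is $\pm c^{-D}z_B(Q)$, with a sign that depends only on $B$. Summing over $Q$ gives \eqref{eq:ext}.
\end{proof}

In particular, $M_f\ne0$ only if $f$ is a clone of the hyperedge of the unique clique of $F$ in the parts $1,\dots,s$. We next show that $L$ has few variables, and that many of them have large coefficients.

\begin{lemma}\label{lem:large}
For every constant $R$ there are constants $C$, $J$ and $\kappa>0$, not depending on $\eta$, such that the following holds for large $n$. With probability at least $1-\epsilon_1/4$ over $\omega$, at most $J$ of the $M_f$ are nonzero, and at least $R$ of them satisfy
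\[
|M_f|\ge\kappa\,n^wk^j/\mu_j.
\]
\end{lemma}

\begin{proof}
\textit{Live cliques.} Each copy of $F$ contributes $b^j$ cliques to $F^*$, and each is live with probability $2q^D$. We claim that a copy has exactly one live clique with probability at least $\lambda2^{-j}$. If $q^D>\lambda$, then $b=1$ and the claim is clear. Otherwise $\lambda2^{-j}\le b^jq^D\le\lambda$. Given that $B$ is live, the expected number of other live cliques in its copy is at most
\[
\sum_{v=0}^{j-1}\binom jv b^{j-v}\cdot2q^{D-\binom vs}\le2\sum_{v=0}^{j-1}\binom jv(b^jq^D)^{1-v/j}\le2^{j+1}\lambda^{1/j}=\frac12,
\]
where we used $\binom vs\le Dv/j$. So the probability of exactly one live clique is at least $b^jq^D$, which proves the claim.

The copies are independent. For large $C$, with probability at least $1-\epsilon_1/16$, at least $R$ copies have exactly one live clique. Each such clique $B$ gives a different coefficient $M_f=\pm c^{-D}\Ext(B)$. The expected total number of live cliques is at most $2C$. By Markov's inequality, it is at most a constant $J$ with probability at least $1-\epsilon_1/16$.

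\textit{Size of $\Ext(B)$.} The term $Q=\emptyset$ in \eqref{eq:ext} equals $(k)_j\,r!\prod_i(n_i^0-n_i^1)$. For a small constant $\kappa$, its absolute value is at least $2\kappa k^jn^r$ with probability at least $1-\epsilon_1/16$.

Condition on the sizes $n_i^\sigma$ and on the live cliques. The variables $z_B(Q)$ with $Q\ne\emptyset$ involve only hyperedges outside $F^*$. They are centered and orthogonal, and $\E z_B(Q)^2\le c^{D-\binom{j+h}s}$ when $|Q|=h$. There are $O(n^h)$ selections of size $h$. So the terms with $|Q|=h\ge1$ have total variance
\[
O\Big(n^h\cdot k^{2j+2h}n^{2r-2h}\cdot c^{D-\binom{j+h}s}\Big)=(k^jn^r)^2\cdot O\big(k^{2h}\mu_j/\mu_{j+h}\big).
\]
The last factor tends to zero. In the dense setting it is $\tilde O(n^{-h})$. In the sparse setting, concavity gives $\mu_{j+h}/\mu_j\ge(\mu_k/\mu_j)^{h/(k-j)}\to\infty$. By Chebyshev's inequality, with probability $1-o(1)$ these terms sum to at most $\kappa k^jn^r$ in absolute value for each of $R$ chosen cliques. Since $n^rc^{-D}=n^w/\mu_j$, the lemma follows.
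\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

Take $R=\lceil16/\epsilon_1^2\rceil$ in Lemma \ref{lem:large}. Sample $\omega$ and define
\[
g(x)=\sum_a(-1)^{|a|}\,(N_a)_w\,\frac{A(G_a(x))}{\binom{N_a}kc^{\binom ks}}.
\]
One evaluation of $g$ takes time $\tilde O(T+n^s)$. Whenever $A$ succeeds on all $2^t$ queries,
\[
|g(x)-L(x)|\le E:=2^{t+1}(wn)^w\delta=2^{t+1}w^w\eta\cdot n^wk^j/\mu_j.
\]
Choose $\eta$ so small that $3\cdot2^{t+1}w^w\eta<\kappa$.

By Lemma \ref{lem:cs}, with probability at least $\epsilon_1/2$ over $\omega$ we have $\PP_x[|g(x)-L(x)|\le E]\ge\epsilon_1/2$. So with probability at least $\epsilon_1/4$, this holds together with the conclusion of Lemma \ref{lem:large}. In that case Lemma \ref{lem:decode} below applies with $\rho=\epsilon_1/2$. After $O(\log^2n)$ evaluations of $g$, it returns $O(1)$ hyperedges, and with constant probability one of them has $M_f\ne0$. That hyperedge identifies the vertices of the clique of $F$ in the parts $1,\dots,s$.

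Repeat this a constant number of times for each of the $D$ choices of the free block. With constant probability we obtain, for each part, a list of $O(1)$ vertices that contains the vertex of the clique. Check all combinations against $F$. Finally, run the whole procedure on every hypergraph produced by Lemma \ref{lem:iso}, and repeat a constant number of times. The running time is $(T+n^s)\polylog n$, and only verified cliques are output. \qed

\section{Decoding a Sparse Affine Function from Approximate Values}\label{sec:decode}

The function $g$ may be arbitrary on most inputs, and it is only approximately correct on the rest. The next lemma shows that it still reveals a variable of $L$.

\begin{lemma}\label{lem:decode}
Fix $J$ and $\rho>0$. Let $L:\{0,1\}^d\to\mathbb R$ be an affine function that depends on at most $J$ variables, and suppose that at least $4/\rho^2$ of their coefficients exceed $3E>0$ in absolute value. Let $g$ satisfy $\PP_x[|g(x)-L(x)|\le E]\ge\rho$ for uniform $x$. Given $E$, one can make $O(\log^2d)$ queries to $g$ and, in time $\tilde O(d)$, output $O(1)$ coordinates that with probability $\Omega(1)$ include a variable of $L$. The constants depend only on $J$ and $\rho$.
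\end{lemma}

\begin{proof}
For $i\in\mathbb Z$, let $h_i$ be the indicator of $g(x)\in[iE,(i+1)E)$, and let $\ell_i$ be the indicator of $L(x)\in[(i-1)E,(i+2)E)$. By assumption, $\sum_i\E[h_i\ell_i]\ge\rho$.

Erd\H{o}s's Littlewood-Offord inequality \cite{Erd} states that if $R$ real numbers each exceed the length of an interval in absolute value, then at most $\binom R{\lfloor R/2\rfloor}\le2^R/\sqrt R$ of their subset sums lie in the interval. After conditioning on the other variables, it gives $\E\ell_i\le\rho/2$ for every $i$. Since $\sum_i\E h_i=1$, we obtain
\[
\sum_i\operatorname{Cov}(h_i,\ell_i)\ge\rho/2.
\]
The function $L$ takes at most $2^J$ values, so at most $3\cdot2^J$ of the $\ell_i$ are not identically zero. Hence some $i$ has $\operatorname{Cov}(h_i,\ell_i)\ge\tau:=\rho/(6\cdot2^J)$. In particular $\E h_i\ge\tau$. The algorithm guesses $i$ by evaluating $g$ at a random point, and is right with probability at least $\tau$. Write $h=h_i$.

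The function $\ell_i$ depends only on the variables of $L$. By Parseval's identity and Cauchy-Schwarz, some nonempty set $S^*$ of these variables has Fourier coefficient $\hat h(S^*)^2\ge\tau^22^{-J}$. For $U\subseteq[d]$, put
\[
W(U)=\sum_{S:\,S\cap U\ne\emptyset}2^{-|S|}\hat h(S)^2=\E[h(x)h(y)]-\E[h(x)h(y')].
\]
Here $y$ is obtained from $x$ by resampling each coordinate with probability $1/2$, and $y'$ is obtained from $y$ by resampling all of $U$. So $W(U)$ can be estimated to any constant accuracy, with failure probability $d^{-2}/10$, from $O(\log d)$ queries.

If $U$ meets $S^*$, then $W(U)\ge\theta:=\tau^24^{-J}$. For disjoint sets $U_1,U_2,\dots$ we have
\[
\sum_uW(U_u)\le\sum_S|S|2^{-|S|}\hat h(S)^2\le1.
\]
Split $[d]$ in half repeatedly. At each level, estimate $W$ to within $\theta/4$ and keep the sets whose estimate is at least $\theta/2$. Abort if more than $4/\theta$ sets are kept. When the estimates are accurate, there is no abort and every set meeting $S^*$ is kept. After $\lceil\log_2d\rceil$ levels, the remaining singletons include all of $S^*$.
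\end{proof}

\section{Algorithms for Approximating $X_k$ in $G(n,c,s)$}

\subsection{Extrapolation from Small Cliques}

The algorithm counts the cliques of size at most $j$ exactly. It then evaluates at $k$ the polynomial of degree at most $j$ that passes through the normalized counts.

\begin{theorem}\label{thm:alg}
Let $0\le j\le k$, and let $p$ be the polynomial of degree at most $j$ with $p(v)=Y_v$ for $v=0,\dots,j$. Then on $G(N,c,s)$,
\[
\E\big(Y_k-p(k)\big)^2\le\sum_{v=j+1}^k\frac{\binom kv^2}{\E X_v}.
\]
For constant $j$ and $N=\Theta(n)$, this is $\tilde O(n^{-j-1})$ in the dense setting. For constant $k>j$ it is $O(1/\min(\mu_{j+1},\mu_k))$.
\end{theorem}

\begin{proof}
Let $Z_v$ be the average of $z(S)$ over the $v$-sets $S$. Then \eqref{eq:exp} reads $Y_u=\sum_v\binom uvZ_v$ for every $u$. The polynomial $u\mapsto\sum_{v\le j}\binom uvZ_v$ has degree at most $j$ and equals $Y_u$ for $u\le j$, so it is $p$. Thus $p(k)=Y_k^{\le j}$, and Lemma \ref{lem:exp} applies. The last claim follows from the concavity of $\log\mu_v$.
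\end{proof}

Listing cliques by adding one vertex at a time, as in \cite{BBB}, computes $X_0,\dots,X_j$ in expected time $O(N^s+N\max_{v<j}\E X_v)$, which is $O(N^j)$ for $j\ge s$. Any faster algorithm for exact counting, such as \cite{NP} for graphs, can be used in its place.

\subsection{Proofs of Corollaries \ref{cor:law} and \ref{cor:pc}}

\begin{proof}[Proof of Corollary \ref{cor:law}]
Put $a_v=v-\alpha\binom vs$, with $\alpha=0$ in the dense case, so that $\mu_v=\Theta(n^{a_v})$ for constant $v$. In the sparse case we apply the blackbox with $c=n^{-\alpha}$.

For the lower bound, let $j+1$ be the least $v$ with $a_v\ge\beta$. Then $j<k$ and $\beta-1\le a_j<\beta$. Hence $j\ge\beta-1>\max(j_0,s)$, and $\mu_k/\mu_j\to\infty$ in the sparse case. Also $N^{-\beta}=o(1/\mu_j)$. By Theorem \ref{thm:red}, an $O(N^e)$ time algorithm solves worst-case $j$-clique on $m$ vertices, where $m^j=\Theta(n^{a_j})$, in time $\tilde O(n^{\max(e,s)})$. Conjecture \ref{conj} forces $\max(e,s)\ge\gamma a_j\ge\gamma(\beta-1)$, and the right side exceeds $s$.

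For the upper bound, let $j+1$ be the least $v$ with $a_v>2\beta$. In the dense case, if $k\le j$ we count exactly. Otherwise, Theorem \ref{thm:alg} and Chebyshev's inequality give relative error $o(N^{-\beta})$ with high probability. We have $\E X_v=O(N^{2\beta})$ for all $v\le j$, and $j\le2\beta$ in the dense case. The time bounds follow, after stopping the listing when it exceeds a large multiple of its expected time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pc}]
The likelihood ratio of the planted distribution is $Y_k$. Put $\theta=(1-\pi)/\pi$. The optimal test reports a planted clique when $Y_k>\theta$. A test $\phi_\theta$ has excess error
\[
\pi\,\E\Big[\,|Y_k-\theta|\cdot\mathbf 1\big\{\phi_\theta\ne\mathbf 1[Y_k>\theta]\big\}\Big],
\]
where the expectation is over $G(N,1/2,2)$ and the coins of the test.

Let $\Delta=N^{-j-1/4}$ and consider the thresholds $\theta=\Delta,2\Delta,\dots\le2$, for which $\pi\ge1/3$. For each of them, the probability that $\phi_\theta$ disagrees with the optimal test while $|Y_k-\theta|\ge\Delta$ is at most $3N^{-2j-1}/\Delta$. By a union bound, this happens for some threshold with probability at most $6N^{-2j-1}/\Delta^2=o(1)$. Also $Y_k<3/2$ with probability $1-o(1)$, by Lemma \ref{lem:exp} with $u=0$. Binary search over the thresholds therefore finds $Y_k$ to within $2\Delta=o(n^{-j})$ with probability $1-o(1)$, using $O(\log n)$ calls to the test. Theorem \ref{thm:red} gives the first claim.

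For the converse, compare $p(k)$ with $\theta$. The excess error of this test is at most $\E|Y_k-p(k)|=\tilde O(N^{-(j+1)/2})$.
\end{proof}

\section{Extensions and Open Problems}

\paragraph{Inhomogeneous Erd\H{o}s-R\'enyi Hypergraphs} For $j=k$, the reduction never changes the vertex set, so it does not need the hyperedges to be identically distributed. The question of hardness in this model is raised in \cite{BBB}, where only the $k$-partite case is obtained.

\begin{theorem}
Fix $k>s$, $c\in(0,1/2)$ and $\epsilon>0$. Consider a random hypergraph on $kn$ vertices whose hyperedges appear independently with given probabilities $c_e\in[c,1-c]$. If an algorithm running in time $T$ computes $X_k$ with probability at least $\epsilon$, then a $k$-clique in a worst-case hypergraph on $\Theta(n)$ vertices can be found in time $(T+n^s)\polylog n$.
\end{theorem}

\begin{proof}
Follow Section \ref{sec:red} with $j=w=k$, $r=0$ and $q=c$. Let an inactive hyperedge $e$ of $F^*$ be present with probability $(c_e-c)/(1-2c)$, and let every $s$-set $e$ outside $F^*$ be present with probability $c_e$. Every query then has the required law. Use $X_k$ in place of $P$, and let $g$ be the alternating sum of the answers. A $k$-set survives the alternating sum only if it meets all $k$ parts, so $M_f=\sum_{B\supseteq f\text{ live}}\pm1$. Lemma \ref{lem:cs} and the count of live cliques in Lemma \ref{lem:large} are unchanged. Lemma \ref{lem:decode} applies with $E=1/4$.
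\end{proof}

\paragraph{The Factor of Two} In dense graphs, relative error $n^{-\beta}$ lies between cliques of size $\beta$ and cliques of size $2\beta$. If the algorithm is optimal, then even a constant-accuracy estimate of $Z_j$, measured against its standard deviation, should need time $n^{\Omega(j)}$. Can this be derived from a worst-case assumption?

\paragraph{Higher Accuracy in the Sparse Setting} Above the percolation threshold, extrapolation from small cliques stops improving at relative error about $\mu_k^{-1/2}$. Beyond this point the best algorithm we know lists the most numerous cliques, and our lower bound never exceeds $\mu_k^{\gamma}$. Closing this gap for all densities would include the problem of detecting a $k$-clique at its threshold.

\paragraph{Larger Statistical Gaps} Corollary \ref{cor:pc} separates efficient tests from optimal ones by an inverse polynomial. It remains open whether worst-case hardness of clique can rule out a constant fraction of the optimal advantage.

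\begin{thebibliography}{99}
\small
\bibitem{ALPPW} J.~Alman, B.~Li, N.~Pant, K.~Pratt and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{BNS} L.~Babai, N.~Nisan and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 1992.
\bibitem{BBB} E.~Boix-Adser\`a, M.~Brennan and G.~Bresler. The average-case complexity of counting cliques in Erd\H{o}s-R\'enyi hypergraphs. FOCS 2019. arXiv:1903.08247.
\bibitem{CMS} G.~Couteau, N.~Melissaris and T.~R.~Sajith. Hardness self-amplification in linear algebra and fine-grained cryptography. arXiv:2611.04680, 2026.
\bibitem{DLV} M.~Dalirrooyfard, A.~Lincoln and V.~Vassilevska Williams. New techniques for proving fine-grained average-case hardness. FOCS 2020. arXiv:2008.06591.
\bibitem{Erd} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 1945.
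\bibitem{Fis} N.~Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880, 2026.
\bibitem{Gas} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026. This builds on October 2026 preprints by OpenAI and by Anthropic.
\bibitem{Gol} O.~Goldreich. On counting $t$-cliques mod 2. ECCC, 2020.
\bibitem{GL} O.~Goldreich and L.~Levin. A hard-core predicate for all one-way functions. STOC 1989.
\bibitem{GR} O.~Goldreich and G.~Rothblum. Counting $t$-cliques: worst-case to average-case reductions and direct interactive proof systems. FOCS 2018.
\bibitem{HS21} S.~Hirahara and N.~Shimizu. Nearly optimal average-case complexity of counting bicliques under SETH. SODA 2021. arXiv:2010.05822.
\bibitem{HS23} S.~Hirahara and N.~Shimizu. Hardness self-amplification: simplified, optimized, and unified. STOC 2023.
\bibitem{Jan} S.~Janson. Orthogonal decompositions and functional limit theorems for random graph statistics. \emph{Mem. Amer. Math. Soc.}, 1994.
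\bibitem{KM} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.}, 1993.
\bibitem{NR} A.~Nagda and P.~Raghavendra. On optimal distinguishers for planted clique. 2025.
\bibitem{NM} T.~Nareddy and A.~Mishra. Hardness amplification via group theory. arXiv:2411.09619, 2024.
\bibitem{NP} J.~Ne\v{s}et\v{r}il and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 1985.
\bibitem{Note} A note on total FPT-inapproximability of $k$-Clique from the $k$-Clique Hypothesis. arXiv:2612.26260, 2026.
\bibitem{Ras} L.~E.~Rasmussen. Approximately counting cliques. \emph{Random Structures Algorithms}, 1997.
\bibitem{VV} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 1986.
\end{thebibliography}

\end{document}
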